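\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hra}{\hookrightarrow}

\begin{document}

\title[On the socle of a parabolic induction]{On the socle of a parabolic
induction: a short proof of a theorem of M\'inguez}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field. Let
$\pi$ be any smooth irreducible representation of $\GL_n(D)$, and let $\rho$ be
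the representation attached to a family of pairwise unlinked segments, in the
parametrization of Langlands or of Zelevinsky. We show that $\pi\times\rho$ has
a unique irreducible submodule and that it occurs with multiplicity one.
M\'inguez proved this when any two of the segments are equal or disjoint. Our
proof is an induction that shortens $\pi$ and $\rho$ together, followed by a
count of shuffles. It appeals neither to the classification of irreducible
representations nor to the theory of intertwining operators.
\end{abstract}
\maketitle

\noindent{\bf MSC codes:} 22E50.

\section*{Introduction}

A convenient way to name an irreducible representation of a $p$-adic group is
to exhibit it as the only irreducible submodule of an induced representation.
One therefore wants simple reasons for an induced representation to have only
one. For the groups $\GL_n(D)$, where $D$ is a division algebra over a
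non-Archimedean local field, the basic question is this: \textit{for which
irreducible $\rho$ is it true that, whatever the irreducible representation
$\pi$, the product $\pi\times\rho$ has a single irreducible submodule, of
multiplicity one?}

The main theorem of M\'inguez \cite[Th\'eor\`eme 5.1]{Mi} says that this holds
for $\rho=\langle\Delta_1,\dots,\Delta_r\rangle$ and for
$\rho=\langle\Delta_1,\dots,\Delta_r\rangle^t$ when the segments $\Delta_i$ are
pairwise unlinked and any two of them are equal or disjoint. This includes the
cuspidal and the essentially square-integrable representations, and it was
applied to the Howe correspondence. We give a short proof of this theorem
(Theorem \ref{main}), in which the condition ``equal or disjoint'' is not
needed.

We know of two earlier methods.
\begin{enumerate}
\item In \cite{Mi} one splits off from $\pi$ a representation $\tau$, as large
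as possible, whose cuspidal support lies in that of $\rho$. A count in a Jacquet
module then finishes the proof, provided that $\tau\times\rho$ is irreducible.
Nothing is known about $\tau$ except its support. So one writes $\tau$ in terms
of a multisegment, by the classification of Langlands in one case and of
Zelevinsky in the other, and applies an irreducibility criterion for general
multisegments. Lapid and M\'inguez \cite{LM1} went on to treat further
families, such as ladder representations, again using the classification.
\item The argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, carried over to
$\GL_n(D)$ in \cite[\S2]{LM2}, applies whenever $\rho\times\rho$ is
irreducible. It rests on the meromorphic continuation of intertwining
operators, on the behaviour of their poles in products, and on a lemma about
submodules of a triple product. Its conclusion is more general than ours as
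regards $\rho$, and we do not recover it.
\end{enumerate}

The proof below needs none of these tools. We choose a suitable end point $c$
of one of the segments and split off from $\pi$ only a power $c^{\times j}$.
This power commutes with every factor of $\rho$. We move it across $\rho$, and
on the way it collects the $k$ copies of $c$ at which segments end:
\[
\pi\times\rho\ \hra\ \pi'\times c^{\times j}\times\rho\ \hra\
(\pi'\times\rho')\times c^{\times(j+k)}.
\]
Here $\rho'$ is of the same kind as $\rho$ but smaller, so induction applies to
$\pi'\times\rho'$. The last factor is handled by counting shuffles. Apart from
general properties of Jacquet functors and the definition of the segment
representations, the only input is the irreducibility of a product of unlinked
segments, which underlies both earlier methods as well.

The plan of embedding $\pi\times\rho$ in a product where Jacquet modules can be
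counted is that of \cite{Mi}. Splitting off a maximal power of a cuspidal
representation is a standard device \cite{GV,Jan,Mi}, and Lemma \ref{split} and
Proposition \ref{append} are forms of it; compare \cite[\S1]{LM1}. The words
produced by iterating it are analogues of the extremal words of \cite{Kle}.
Inductions that remove end points of segments are also familiar; see for
instance \cite[\S4]{Ta2}. Our contribution is to combine the two reductions
through Lemma \ref{sweep}, so that the representation $\tau$ never appears.

Section \ref{prel} fixes the notation. Section \ref{shuf} contains the count of
shuffles, and Section \ref{segm} the lemma that moves $c^{\times j}$ across
$\rho$. The theorem is proved in Section \ref{uniq}. In Section \ref{calc} we
read off from the proof a recursion for the submodule.

\section{Preliminaries}\label{prel}

Let $F$ be a non-Archimedean local field of any characteristic and $D$ a
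finite-dimensional central division algebra over $F$. Put $G_n=\GL_n(D)$ for
$n\geq0$, and let $\nu$ be the absolute value of the reduced norm. All
representations are smooth, complex and of finite length. We write $\deg X=n$
if $X$ is a representation of $G_n$. Let $\mathcal C$ be the set of classes of
irreducible cuspidal representations of the groups $G_n$, $n\geq1$.

We write $\times$ for normalized parabolic induction and $r_\alpha$ for the
normalized Jacquet functor, both with respect to block upper triangular
subgroups. The product of $k$ copies of $X$ is $X^{\times k}$, and an empty
product is the trivial representation of $G_0$. These functors are exact and
transitive, and they satisfy Frobenius reciprocity:
\begin{equation}\label{frob}
\Hom(Y,X_1\times\dots\times X_s)\simeq
\Hom\bigl(r_\alpha(Y),X_1\otimes\dots\otimes X_s\bigr),
\end{equation}
where $\alpha=(\deg X_1,\dots,\deg X_s)$. Recall also that an irreducible
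cuspidal subquotient of a representation of a Levi subgroup is isomorphic to a
quotient of it. For all this see \cite[\S2]{BZ}.

A \emph{word} is a finite sequence $w=(c_1,\dots,c_s)$ in $\mathcal C$; its
degree is $\sum\deg c_i$. If $X$ has the same degree as $w$, let $m(w,X)$ be
the multiplicity of $c_1\otimes\dots\otimes c_s$ in
$r_{(\deg c_1,\dots,\deg c_s)}(X)$. Otherwise put $m(w,X)=0$. We call $w$ a
\emph{word of $X$} if $m(w,X)>0$. Every nonzero representation has a word, and
$m(w,\cdot)$ is additive in short exact sequences. We write $wc^k$ for $w$
followed by $k$ copies of $c$.

\begin{lemma}\label{split}
Let $\pi$ be irreducible and $c\in\mathcal C$. There are $j\geq0$ and an
irreducible $\pi'$ such that $\pi\hra\pi'\times c^{\times j}$ and no word of
$\pi'$ ends in $c$.
\end{lemma}

\begin{proof}
Take such an embedding with $\pi'$ irreducible and $j$ maximal. Suppose that
$(c_1,\dots,c_s,c)$ is a word of $\pi'$. It is then a quotient of the
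corresponding Jacquet module, so $\pi'\hra(c_1\times\dots\times c_s)\times c$
by \eqref{frob}. As $\pi'$ is irreducible, it embeds in $\pi''\times c$ for
some composition factor $\pi''$ of $c_1\times\dots\times c_s$. This contradicts
the maximality of $j$.
\end{proof}

\section{A lemma on shuffles}\label{shuf}

We need only the cuspidal part of the geometric lemma (\cite[2.12]{BZ},
\cite[1.6]{Ze}). It says that the words of a product are the shuffles of the
words of its factors: for a word $w$ with $s$ letters,
\begin{equation}\label{shuffle}
m(w,X\times Y)=\sum_{I\subset\{1,\dots,s\}}m(w_I,X)\,m(w_{I^{\complement}},Y),
\end{equation}
where $w_I$ is the subword in the positions $I$. In particular, the last letter
of a word of a product is the last letter of a word of one of the factors. Also
$c^k$ is the only word of $c^{\times k}$, and it has multiplicity $k!$.

\begin{defi}
A word $w$ \emph{marks} a representation $X$ if $m(w,X)>0$ and $m(w,Y)=m(w,X)$
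for every nonzero submodule $Y$ of $X$.
\end{defi}

An irreducible representation is marked by each of its words. A word that marks
$X$ also marks every nonzero submodule of $X$.

\begin{lemma}\label{mark}
If $X$ is marked by a word, then $X$ has a unique irreducible submodule, and
this submodule has multiplicity one among the composition factors of $X$.
\end{lemma}

\begin{proof}
Let $w$ mark $X$ and let $\sigma\subset X$ be irreducible. Then
$m(w,X/\sigma)=0$, whereas $w$ is a word of every irreducible submodule of $X$.
So no irreducible submodule of $X$ is isomorphic to a composition factor of
$X/\sigma$. Both assertions follow.
\end{proof}

\begin{proposition}\label{append}
Let $c\in\mathcal C$ and $k\geq0$, with $c^{\times k}$ irreducible. If $w$
marks $X$ and no word of $X$ ends in $c$, then $wc^k$ marks
$X\times c^{\times k}$.
\end{proposition}

\begin{proof}
Compute $m(wc^k,X\times c^{\times k})$ by \eqref{shuffle}. A set $I$ that
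contributes contains none of the last $k$ positions, because no word of $X$
ends in $c$. Comparing degrees, it consists of all the other positions. Hence
\[
m(wc^k,X\times c^{\times k})=k!\,m(w,X)>0 .
\]
Let $Y\subset X\times c^{\times k}$ be a nonzero submodule. By \eqref{frob}, a
Jacquet module of $Y$ has a nonzero map to $X\otimes c^{\times k}$. Since
$c^{\times k}$ is irreducible, the image is $X_0\otimes c^{\times k}$ for a
nonzero submodule $X_0\subset X$. By exactness and transitivity,
\[
m(wc^k,Y)\geq k!\,m(w,X_0)=k!\,m(w,X)=m(wc^k,X\times c^{\times k}).
\]
The opposite inequality holds because $Y$ is a submodule.
\end{proof}

\section{Representations attached to segments}\label{segm}

We recall the standard notions from \cite[\S2]{Ta1} and \cite[\S2]{LM1}. To
$c\in\mathcal C$ is attached a positive power $\nu_c$ of $\nu$, unchanged when
$c$ is twisted, such that for $c'\in\mathcal C$ the product $c\times c'$ is
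reducible exactly when $c'=\nu_c^{\pm1}c$. A \emph{segment} is a set
$\Delta=\{c,\nu_cc,\dots,\nu_c^{\ell}c\}$ with $\ell\geq0$. Two segments are
\emph{linked} if their union is a segment and neither contains the other.

There is a unique irreducible representation $\langle\Delta\rangle$ whose only
word is $(c,\nu_cc,\dots,\nu_c^\ell c)$. Likewise there is a unique irreducible
$\langle\Delta\rangle^t$ whose only word is the reverse one. In both cases the
word has multiplicity one. The following classical theorem is in \cite{Ze} for
$D=F$, and in \cite[2.5]{Ta1} and \cite[Corollaire 3.9]{Aub} for general $D$.
A local proof valid in every characteristic is in \cite[Appendix]{LM1}.

\begin{theorem}\label{unlinked}
If $\Delta_1,\dots,\Delta_r$ are pairwise unlinked, then
$\langle\Delta_1\rangle\times\dots\times\langle\Delta_r\rangle$ and
$\langle\Delta_1\rangle^t\times\dots\times\langle\Delta_r\rangle^t$ are
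irreducible and, up to isomorphism, independent of the order of the factors.
\end{theorem}

The representations $\langle\Delta_1,\dots,\Delta_r\rangle$ and
$\langle\Delta_1,\dots,\Delta_r\rangle^t$ of \cite{Mi} are defined as the
irreducible submodule of the first product and the irreducible quotient of the
second. For unlinked segments they are therefore the products themselves.

To treat both cases at once, fix one of the two conventions
\[
S(\Delta)=\langle\Delta\rangle,\quad c+i=\nu_c^{\,i}c
\qquad\text{or}\qquad
S(\Delta)=\langle\Delta\rangle^t,\quad c+i=\nu_c^{-i}c
\]
for $i\in\mathbb Z$, and write $c<c+i$ for $i>0$. Under either convention a
segment has the form $[a,b]=\{a,a+1,\dots,b\}$, and the word of $S([a,b])$ is
$(a,a+1,\dots,b)$. Two segments are linked if and only if, in one of the two
orders, they are $[a,b]$ and $[a',b']$ with
\begin{equation}\label{link}
a<a'\leq b+1\quad\text{and}\quad b<b'.
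\end{equation}
Let $S(\emptyset)$ be the trivial representation of $G_0$. The Jacquet module
of $S([a,b])$ that separates the last letter has a single word, of multiplicity
one, so it is $S([a,b-1])\otimes b$. Thus \eqref{frob} gives
\begin{equation}\label{end}
S([a,b])\hra S([a,b-1])\times b .
\end{equation}
From now on we use only two special cases of Theorem \ref{unlinked}. For
$c\in\mathcal C$:
\begin{enumerate}
\item[(A)] $c^{\times k}$ is irreducible for every $k$;
\item[(B)] $c\times S(\Delta)\simeq S(\Delta)\times c$ if $\{c\}$ and $\Delta$
are not linked.
\end{enumerate}

\begin{lemma}\label{sweep}
Let $\Delta_i=[a_i,b_i]$, $1\leq i\leq r$, be pairwise unlinked segments, with
$r\geq1$. Choose $c$ among the $b_i$ so that $c-1$ is not among them, and let
$k\geq1$ be the number of indices with $b_i=c$. Put $\Delta'_i=[a_i,c-1]$ if
$b_i=c$, and $\Delta'_i=\Delta_i$ otherwise. Let
\[
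\rho=S(\Delta_1)\times\dots\times S(\Delta_r),\qquad
\rho'=S(\Delta'_1)\times\dots\times S(\Delta'_r).
\]
Then:
\begin{enumerate}
\item the nonempty $\Delta'_i$ are pairwise unlinked, and no word of $\rho'$
ends in $c$;
\item $c^{\times j}\times\rho\hra\rho'\times c^{\times(j+k)}$ for every
$j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two shortened segments have the same end, so they are not linked. Suppose
that a shortened segment $[a,c-1]$ is linked to an unchanged one $[a',b']$, so
that $b'\neq c$. By \eqref{link}, either $a<a'\leq c<b'$, or $a'<a\leq b'+1$
and $b'<c-1$. In both cases $[a,c]$ is linked to $[a',b']$, a contradiction.
Since no $\Delta'_i$ ends in $c$, no word of $\rho'$ does, by \eqref{shuffle}.

(2) If $\{c\}$ were linked to $\Delta_i$, we would have $b_i=c-1$ or $a_i=c+1$.
The first is excluded by the choice of $c$. The second would make $\Delta_i$
linked to a segment of the family that ends in $c$. So (B) and \eqref{end}
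give, for every $h\geq0$,
\[
c^{\times h}\times S(\Delta_i)\simeq S(\Delta_i)\times c^{\times h}
\hra S(\Delta'_i)\times c^{\times(h+\varepsilon_i)},
\]
where $\varepsilon_i=1$ if $b_i=c$ and $\varepsilon_i=0$ otherwise. Apply this
for $i=1,\dots,r$ in turn.
\end{proof}

\section{Uniqueness of the submodule}\label{uniq}

\begin{theorem}\label{main}
Let $\Delta_1,\dots,\Delta_r$ be pairwise unlinked segments, let $\rho$ be
$\langle\Delta_1,\dots,\Delta_r\rangle$ or
$\langle\Delta_1,\dots,\Delta_r\rangle^t$, and let $\pi$ be any irreducible
representation of $G_n$. Then $\pi\times\rho$ is marked by a word. In
particular it has a unique irreducible submodule, and this submodule has
multiplicity one among the composition factors of $\pi\times\rho$.
\end{theorem}

\begin{proof}
We have $\rho=S(\Delta_1)\times\dots\times S(\Delta_r)$. We argue by induction
on $\deg\rho$, for all $\pi$ at once. If $\deg\rho=0$, any word of $\pi$ will
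do. Otherwise take $c$, $k$ and $\rho'$ as in Lemma \ref{sweep}, and then $j$
and $\pi'$ as in Lemma \ref{split}. These lemmas give
\begin{equation}\label{key}
\pi\times\rho\ \hra\ \pi'\times c^{\times j}\times\rho\ \hra\
(\pi'\times\rho')\times c^{\times(j+k)}.
\end{equation}
By Lemma \ref{sweep}(1) and the induction hypothesis, some word $w$ marks
$\pi'\times\rho'$. No word of $\pi'$ or of $\rho'$ ends in $c$, so no word of
$\pi'\times\rho'$ does. By (A) and Proposition \ref{append}, the word
$wc^{j+k}$ marks the right-hand side of \eqref{key}. It therefore marks the
submodule $\pi\times\rho$. The last assertion is Lemma \ref{mark}.
\end{proof}

The companion statements \cite[Corollaire 5.5, Th\'eor\`eme 5.6]{Mi} follow as
usual.

\begin{corollary}
Under the same hypotheses, each of $\pi\times\rho$ and $\rho\times\pi$ has a
unique irreducible submodule and a unique irreducible quotient, and each of
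these occurs with multiplicity one.
\end{corollary}

\begin{proof}
For submodules of $\rho\times\pi$, reverse all products and all words in the
argument. Thus \eqref{end} becomes $S([a,b])\hra a\times S([a+1,b])$, one
chooses $c$ among the $a_i$ so that $c+1$ is not among them, and \eqref{key}
becomes $\rho\times\pi\hra c^{\times(j+k)}\times(\rho'\times\pi')$. For
quotients, take contragredients. This operation commutes with $\times$ and
sends $S(\Delta)$ to $S(\widetilde\Delta)$, where
$\widetilde\Delta=\{\widetilde c:c\in\Delta\}$, and the segments
$\widetilde\Delta_i$ are again pairwise unlinked.
\end{proof}

\section{Computing the submodule}\label{calc}

Write $\soc X$ for the irreducible submodule of $X$ when it is unique, and put
$T_c(\sigma)=\soc(\sigma\times c)$ for $\sigma$ irreducible and
$c\in\mathcal C$. The effect of $T_c$ on multisegments is described in
\cite{Jan} and \cite[\S6]{Mi}. The proof above reduces the general case to this
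one.

\begin{corollary}
In the notation of \eqref{key},
\[
\soc(\pi\times\rho)\simeq T_c^{\,j+k}\bigl(\soc(\pi'\times\rho')\bigr).
\]
\end{corollary}

\begin{proof}
Both sides are irreducible and embed in
$(\pi'\times\rho')\times c^{\times(j+k)}$, which is marked by a word.
\end{proof}

\begin{example}
Let $D=F$, $\pi=\langle\{\nu^{-1},1\}\rangle$ and
$\rho=\langle\{1,\nu\}\rangle$, where $1$ is the trivial character of $G_1$.
Here $\pi\otimes\rho$ occurs twice in $r_{(2,2)}(\pi\times\rho)$, so counting
its occurrences does not settle the matter. The induction first takes $c=\nu$,
with $j=0$ and $k=1$, and then $c=1$, with $j=k=1$. It gives
$\pi\times\rho\hra\nu^{-1}\times1\times1\times\nu$ and the marking word
$(\nu^{-1},1,1,\nu)$. This word occurs twice in $\pi\times\rho$, and both
occurrences belong to the irreducible submodule.
\end{example}

\begin{thebibliography}{KKKO}

\bibitem[Aub]{Aub} A.-M. Aubert, \textit{Dualit\'e dans le groupe de
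Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie
d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. {\bf347} (1995),
2179--2189; Erratum, {\bf348} (1996), 4687--4690.

\bibitem[BZ]{BZ} I.N. Bernstein, A.V. Zelevinsky, \textit{Induced
representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup.
(4) {\bf10} (1977), 441--472.

\bibitem[GV]{GV} I. Grojnowski, M. Vazirani, \textit{Strong multiplicity one
theorems for affine Hecke algebras of type A}, Transform. Groups {\bf6} (2001),
143--155.

\bibitem[Jan]{Jan} C. Jantzen, \textit{Jacquet modules of $p$-adic general
linear groups}, Represent. Theory {\bf11} (2007), 45--83.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh,
\textit{Simplicity of heads and socles of tensor products}, Compos. Math.
{\bf151} (2015), 377--396.

\bibitem[Kle]{Kle} A. Kleshchev, \textit{Cuspidal systems for affine
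Khovanov--Lauda--Rouquier algebras}, Math. Z. {\bf276} (2014), 691--726.

\bibitem[LM1]{LM1} E. Lapid, A. M\'inguez, \textit{On parabolic induction on
inner forms of the general linear group over a non-archimedean local field},
with an appendix joint with M. Tadi\'c, Selecta Math. (N.S.) {\bf22} (2016),
2347--2400; arXiv:1411.6310.

\bibitem[LM2]{LM2} E. Lapid, A. M\'inguez, \textit{Geometric conditions for
$\square$-irreducibility of certain representations of the general linear group
over a non-archimedean local field}, Adv. Math. {\bf339} (2018), 113--190;
arXiv:1605.08545.

\bibitem[Mi]{Mi} A. M\'inguez, \textit{Sur l'irr\'eductibilit\'e d'une induite
parabolique}, J. Reine Angew. Math. {\bf629} (2009), 107--131. Numbering as in
arXiv:0709.3194.

\bibitem[Ta1]{Ta1} M. Tadi\'c, \textit{Induced representations of $\GL(n,A)$
for $p$-adic division algebras $A$}, J. Reine Angew. Math. {\bf405} (1990),
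48--77.

\bibitem[Ta2]{Ta2} M. Tadi\'c, \textit{Remark on representation theory of
general linear groups over a non-archimedean local division algebra},
arXiv:1601.07602.

\bibitem[Ze]{Ze} A.V. Zelevinsky, \textit{Induced representations of reductive
$p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf13} (1980), 165--210.

\end{thebibliography}
\end{document}
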